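\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Elementary Proof of the Prediction Error Bounds for
Space-Time Gaussian Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The prediction error of an anisotropic Gaussian field with stationary
increments can be bounded in terms of the decay of its spectral density
at infinity. The proof of this theorem by Xue and Xiao (2009) controls
the low frequencies through a result on entire functions. In this paper
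we give a short, self-contained proof in which the low frequencies are
cancelled by a polynomial and never have to be estimated. The argument
yields an explicit constant, which decays only polynomially with the
size of the observation region. Examples show that the dependence on
this size, which is missing from the original statement, cannot be
removed.
\end{abstract}

{\sc Running head}: Prediction Error Bounds for Gaussian Models.\\

{\sc AMS Classification numbers}: 60G15, 60G25, 60G60, 62M40, 42A38.\\

{\sc Key words}: Anisotropic Gaussian fields, prediction error, strong
local nondeterminism, spectral gap, Fourier series.

\section{Introduction}

A basic question about a Gaussian space-time model is how accurately its
value at one site can be predicted from its values at finitely many
others. Lower bounds for the error that do not depend on the number of
observations are known as strong local nondeterminism. They are a
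standard tool in the study of local times, small ball probabilities and
moduli of continuity. See Pitt (1978), Xiao (2007, 2009) and, for recent
work, Chen, Lee and Xia (2026).

When the spectral density has a homogeneous lower bound at \emph{all}
frequencies, such estimates have a short proof: one tests the prediction
residual against a bump function and applies the Cauchy--Schwarz
inequality [cf.\ Kahane (1985), Xiao (2009, Theorem 3.2), Herrell
\emph{et al.}\ (2020, Theorem 4.1)]. Theorem 3.1 of Xue and Xiao (2009)
is harder, because the density is prescribed only near infinity and may
vanish on a ball. Their proof bounds the Fourier transform of the
residual on that ball by its weighted $L^2$ norm. This estimate, their
Lemma 7.1, is imported from Xiao (2007, Lemma 2.2) and goes back to the
entire function methods of Pitt (1975, 1978). The extension to general
spectral measures by Luan and Xiao (2012) uses the same lemma.

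In this paper we prove the theorem without any estimate at low
frequencies. We restrict the smoothed residual to a line and expand it
in a Fourier series. Only finitely many frequencies of the series are
low, and a polynomial which vanishes at them removes them exactly. The
lower bound then needs nothing beyond Fourier inversion and the
Cauchy--Schwarz inequality. No complex analysis or compactness argument
is involved, and the constant is explicit. We also reduce the upper
bound to a single integral in one variable.

The ingredients have the following sources. The anisotropic bump
function and the final use of the Cauchy--Schwarz inequality are those
of Xiao (2009) and Xue and Xiao (2009). Expansion over a shifted lattice
is the device of Benedicks (1985). It was made quantitative by Nazarov
(1993) through averaging and an inequality of Tur\'an type [see also
Jaming (2007)]. Annihilating an exponential sum by a polynomial is
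classical [cf.\ Tur\'an (1984)]. What we add is the observation that, in
the prediction problem, the annihilating polynomial may be centered at
its largest coefficient, so that no inequality of Tur\'an type is
needed.

Section 2 describes the models. Section 3 states the theorem and two
lemmas, and explains two corrections which the original statement
requires. All three results are proved in Section 4. Numbered references
to Xue and Xiao (2009) are to the arXiv preprint.

Our notation is as follows. We write $|\cdot|$ and $\ip{\cdot}{\cdot}$
for the Euclidean norm and inner product, $e_1=(1,0,\ldots,0)$ and
$a\wedge b=\min\{a,b\}$. In every dimension, the Fourier transform is
$\widehat\psi(\la)=\int e^{-i\ip{t}{\la}}\psi(t)\,dt$. The letter $c$
stands for a positive finite constant whose value can change from line
to line.

\section{Anisotropic Gaussian models}

Let $f$ be a nonnegative even function on $\R^N$ with
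$\int(1\wedge|\la|^2)f(\la)\,d\la<\infty$. A Gaussian field with
stationary increments and spectral density $f$ is a real centered
Gaussian field $X=\{X(t),\,t\in\R^N\}$ with covariance
\begin{equation}\label{Eq:cov}
\E\big[X(s)X(t)\big]=\int_{\R^N}\big(e^{i\ip{s}{\la}}-1\big)
\big(e^{-i\ip{t}{\la}}-1\big)f(\la)\,d\la
\end{equation}
[cf.\ Yaglom (1957)]. In particular $X(0)=0$, and the variogram is
\[
v(h)=\E\big(X(t+h)-X(t)\big)^2
=\int_{\R^N}\big|e^{i\ip{h}{\la}}-1\big|^2f(\la)\,d\la .
\]
The models of Xue and Xiao (2009) are defined by the following
condition.
\begin{itemize}
\item[(C)] For some positive constants
$c_1,c_2,R,\beta_1,\ldots,\beta_N$ and some
$\gamma>\sum_{j=1}^N1/\beta_j$,
\[
c_1\bigg(\sum_{j=1}^N|\la_j|^{\beta_j}\bigg)^{-\gamma}\le f(\la)\le
c_2\bigg(\sum_{j=1}^N|\la_j|^{\beta_j}\bigg)^{-\gamma}
\qquad\text{whenever }|\la|\ge R .
\]
\end{itemize}
Put
\[
H_j=\frac{\beta_j}{2}\bigg(\gamma-\sum_{i=1}^N\frac1{\beta_i}\bigg),
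\qquad H=\max_jH_j,\qquad Q=\sum_{j=1}^N\frac1{H_j},\qquad
\rho(\la)=\max_j|\la_j|^{H_j}.
\]
Since $H_j(2+Q)=\beta_j\gamma$, we have
$\rho(\la)^{2+Q}=(\max_j|\la_j|^{\beta_j})^\gamma$. Hence (C) gives
\begin{equation}\label{Eq:rho}
c_1N^{-\gamma}\rho(\la)^{-2-Q}\le f(\la)\le c_2\,\rho(\la)^{-2-Q}
\qquad\text{whenever }|\la|\ge R .
\end{equation}
For $s>0$, let $s^E$ be the diagonal matrix with entries
$s^{1/H_1},\ldots,s^{1/H_N}$. Its determinant is $s^Q$, and
$\rho(s^E\la)=s\rho(\la)$. The box $\{\rho\le s\}$ has volume $2^Ns^Q$.

\section{Prediction error bounds}

Given $u,t^1,\ldots,t^n\in\R^N$, set $t^0=0$ and
\[
V=\Var\big(X(u)\,\big|\,X(t^1),\ldots,X(t^n)\big),\qquad
D=\max\big\{1,|u-t^0|,\ldots,|u-t^n|\big\}.
\]
Define $\sigma_j(0)=0$ and, for $r>0$,
\begin{equation}\label{Eq:sigma}
\sigma_j(r)=
\begin{cases}
r^{2H_j}&\text{if }H_j<1,\\
r^2\max\{1,|\log r|\}&\text{if }H_j=1,\\
r^2&\text{if }H_j>1.
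\end{cases}
\end{equation}
Part (ii) of the next result is the theorem of Xue and Xiao, with the
corrections explained in Remark \ref{Re:corr}. Part (i) is a
quantitative form which holds for arbitrary sites.

\begin{theorem}\label{Th:main}
Let $X$ be a Gaussian field with stationary increments whose spectral
density satisfies {\rm (C)}.

\noindent{\rm (i)} There are constants $c_3,c_4>0$ such that, for all
$n\ge1$ and all $u,t^1,\ldots,t^n\in\R^N$,
\begin{align}
V&\ge\frac{c_3}{(1+RD)^{2+2H}}\,
\min_{0\le k\le n}\sum_{j=1}^N|u_j-t^k_j|^{2H_j},\label{Eq:lower}\\
V&\le c_4\min_{0\le k\le n}
\bigg\{|u-t^k|^2+\sum_{j=1}^N\sigma_j\big(|u_j-t^k_j|\big)\bigg\}.
\label{Eq:upper}
\end{align}
The constant $c_3$ depends only on $N$, $c_1$, $\gamma$ and
$\beta_1,\ldots,\beta_N$.

\noindent{\rm (ii)} For every $T>0$ there are constants $c_5,c_6>0$ such
that, for all $n\ge1$ and all $u,t^1,\ldots,t^n\in[-T,T]^N$,
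\begin{equation}\label{Eq:XX}
c_5\min_{0\le k\le n}\sum_{j=1}^N|u_j-t^k_j|^{2H_j}\le V\le
c_6\min_{0\le k\le n}\sum_{j=1}^N\sigma_j\big(|u_j-t^k_j|\big).
\end{equation}
\end{theorem}

If (C) holds at every $\la\ne0$, we may let $R\downarrow0$ in
(\ref{Eq:lower}). This recovers the lower bound for homogeneous
densities on all of $\R^N$, with a constant independent of $D$.

\begin{remark}\label{Re:corr}
In the preprint of Xue and Xiao (2009), (\ref{Eq:XX}) is stated on all
of $\R^N$, although their Lemma 7.1 confines the sites to a cube. Also,
$\sigma_j(r)$ is defined there as $r^2|\log r|$ when $H_j=1$, which
differs from (\ref{Eq:sigma}) only for $1/e<r<e$. Read literally, that
statement is false on both counts. To see this, take $N=n=1$ and
$t^1=0$, so that $V=v(u)$.
\begin{itemize}
\item If $f(\la)=|\la|^{-1-2H}{\bf 1}_{\{|\la|\ge1\}}$, then $v$ is
bounded. Hence $c_5$ must be $O(T^{-2H})$ as $T\to\infty$. In
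particular, the exponent $2+2H$ in (\ref{Eq:lower}) cannot be lowered
below $2H$.
\item If $f(\la)=|\la|^{-2}+|\la|^{-5/2}$, then $H=1/2$, and by scaling
$v(u)=a|u|+b|u|^{3/2}$ with $a,b>0$. Hence $c_6$ must also depend on
$T$.
\item If $H=1$ and $u=1$, then $u^2|\log u|=0$, whereas $v(1)>0$.
\end{itemize}
\end{remark}

Each half of Theorem \ref{Th:main} rests on one lemma. The first bounds
the variogram. It corresponds to the upper estimate in Lemma 3.2 of Xue
and Xiao (2009).

\begin{lemma}\label{Le:vario}
Under {\rm (C)}, there is a constant $c_4$ such that
$v(h)\le c_4\big\{|h|^2+\sum_{j=1}^N\sigma_j(|h_j|)\big\}$ for all
$h\in\R^N$.
\end{lemma}

The second concerns functions of one variable. It says that an isolated
nonzero sample forces a definite amount of Fourier mass at high
frequencies, however large the function may be elsewhere.

\begin{lemma}\label{Le:key}
Let $m\ge1$ be an integer, and let $\eta,L>0$ satisfy $m\eta\le L$.
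Suppose that $\varphi\in C^\infty(\R)$ vanishes outside $(-L,L)$, that
$\varphi(0)=1$, and that $\varphi(\ell\eta)=0$ for
$\ell=\pm1,\ldots,\pm m$. Then
\[
\int_{|\omega|\ge\pi m/(2L)}|\widehat\varphi(\omega)|\,d\omega
\ge\frac{2\pi}{m+1}.
\]
\end{lemma}

\section{Proofs}

\subsection*{Proof of Lemma \ref{Le:vario}}

The frequencies $|\la|<R$ contribute at most
$|h|^2\int_{|\la|<R}|\la|^2f(\la)\,d\la$ to $v(h)$. For the others we
use
\[
\big|e^{i\ip{h}{\la}}-1\big|^2\le4\wedge\ip{h}{\la}^2
\le4N\sum_{j=1}^N\big(1\wedge h_j^2\la_j^2\big),
\qquad |\la_j|\le\rho(\la)^{1/H_j}.
\]
Let $s_0=\min_{|\la|\ge R}\rho(\la)>0$. The image of Lebesgue measure
under $\rho$ is $2^NQs^{Q-1}ds$. By (\ref{Eq:rho}), each index $j$ with
$h_j\ne0$ therefore contributes at most a constant times
\[
\int_{s_0}^\infty\big(1\wedge h_j^2s^{2/H_j}\big)\frac{ds}{s^3}
=|h_j|^{2H_j}\int_a^\infty\big(1\wedge y^{2/H_j}\big)\frac{dy}{y^3},
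\qquad a=s_0|h_j|^{H_j}.
\]
The last integral is at most $c$ if $H_j<1$, at most
$\frac12+|\log a|$ if $H_j=1$, and at most $c\,a^{2/H_j-2}$ if $H_j>1$.
In each case the right side is at most $c\,\sigma_j(|h_j|)$. \qed

\subsection*{Proof of Lemma \ref{Le:key}}

Fix $\xi\in\R$, and let $\Lambda=\xi+(\pi/L)\Z$ and $W=\pi m/(2L)$. The
function $e^{-i\xi x}\varphi(x)$ on $[-L,L]$ has a smooth periodic
extension. Its Fourier series converges absolutely and gives
\begin{equation}\label{Eq:series}
\varphi(x)=\frac1{2L}\sum_{\omega\in\Lambda}
\widehat\varphi(\omega)e^{i\omega x},\qquad|x|\le L .
\end{equation}
At most $m$ points of $\Lambda$ lie in $(-W,W)$, so we can write
\[
P(z)=\prod_{\omega\in\Lambda,\ |\omega|<W}\big(z-e^{i\eta\omega}\big)
=\sum_{\ell=0}^mb_\ell z^\ell,
\]
where an empty product equals $1$. Let $b_p$ be a coefficient of largest
modulus. Then $b_p\ne0$, and $|P(z)|\le(m+1)|b_p|$ for $|z|=1$. The
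hypothesis on $\varphi$ and (\ref{Eq:series}) yield
\[
b_p=\sum_{\ell=0}^mb_\ell\,\varphi\big((\ell-p)\eta\big)
=\frac1{2L}\sum_{\omega\in\Lambda}\widehat\varphi(\omega)\,
e^{-ip\eta\omega}P\big(e^{i\eta\omega}\big).
\]
The terms with $|\omega|<W$ vanish. Taking absolute values and dividing
by $|b_p|$, we obtain
\[
\frac{2L}{m+1}\le
\sum_{\omega\in\xi+(\pi/L)\Z,\ |\omega|\ge W}|\widehat\varphi(\omega)| .
\]
This holds for every $\xi$, and integration over $0\le\xi<\pi/L$ proves
the lemma. \qed

\subsection*{Proof of Theorem \ref{Th:main}}

Since $X$ is Gaussian, $V$ is the minimum of
$\E\big(X(u)-\sum_{k=1}^na_kX(t^k)\big)^2$ over $a_1,\ldots,a_n\in\R$.
In particular $V\le v(u-t^k)$ for $0\le k\le n$, and (\ref{Eq:upper})
follows from Lemma \ref{Le:vario}.

To prove (\ref{Eq:lower}), take minimizing coefficients and put
$a_0=1-\sum_{k=1}^na_k$. By (\ref{Eq:cov}),
\begin{equation}\label{Eq:g}
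V=\int_{\R^N}|g(\la)|^2f(\la)\,d\la,\qquad\text{where}\quad
g(\la)=1-\sum_{k=0}^na_ke^{i\ip{t^k-u}{\la}} .
\end{equation}
Label the coordinates so that $H_1=H$, and let
$r=\min_{0\le k\le n}\rho(t^k-u)$. We may assume $r>0$. Set
\[
m=\lceil2RD\rceil,\qquad\eta=\frac{r^{1/H}}{m+1},\qquad
\ep=\eta^{H}=\frac{r}{(m+1)^{H}} .
\]
As $D\ge1$, we have $r\le D^H$, and so $(m+1)\eta\le D$.

Fix, once and for all, a smooth function $\delta$ supported in
$(-1,1)^N$ with $\delta(0)=1$, and let $\psi(t)=\delta(\ep^{-E}t)$. Then
\begin{equation}\label{Eq:supp}
\psi(t)\ne0\quad\Longrightarrow\quad
|t_1|<\eta\ \text{ and }\ |t_j|<r^{1/H_j}\ \text{ for }j\ge2 .
\end{equation}
Since $\widehat\psi(\la)=\ep^Q\,\widehat\delta(\ep^E\la)$, a change of
variables gives
\begin{equation}\label{Eq:norm}
\int_{\R^N}|\widehat\psi|^2\rho^{2+Q}\,d\la=\frac{A}{\ep^2},
\qquad\text{where}\quad
A=\int_{\R^N}|\widehat\delta|^2\rho^{2+Q}\,d\la<\infty .
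\end{equation}

Now consider
\[
\varphi(x)=\psi(xe_1)-\sum_{k=0}^na_k\,\psi(xe_1+t^k-u),\qquad x\in\R .
\]
By (\ref{Eq:supp}), $\varphi(x)=0$ for $|x|\ge2D$. For $|x|\le m\eta$,
every term of the sum over $k$ vanishes. Indeed, otherwise
(\ref{Eq:supp}) would give $|t^k_1-u_1|<(m+1)\eta=r^{1/H_1}$ and
$|t^k_j-u_j|<r^{1/H_j}$ for $j\ge2$, that is, $\rho(t^k-u)<r$. It
follows that $\varphi(0)=1$ and
$\varphi(\ell\eta)=\psi(\ell\eta e_1)=0$ for $1\le|\ell|\le m$. Thus
Lemma \ref{Le:key} applies with $L=2D$, and our choice of $m$ ensures
$\pi m/(2L)\ge R$.

Fourier inversion for $\psi$ shows that
$\varphi(x)=(2\pi)^{-N}\int_{\R^N}e^{ix\la_1}g(\la)\widehat\psi(\la)\,d\la$.
As $g\widehat\psi$ is a Schwartz function, this means that
\[
\widehat\varphi(\la_1)=(2\pi)^{1-N}\int_{\R^{N-1}}
g(\la)\widehat\psi(\la)\,d\la_2\cdots d\la_N
\]
[with no integration when $N=1$]. Applying Lemma \ref{Le:key}, and then
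the Cauchy--Schwarz inequality together with (\ref{Eq:g}),
(\ref{Eq:rho}) and (\ref{Eq:norm}), we get
\[
\frac{(2\pi)^{2N}}{(m+1)^2}
\le\bigg(\int_{|\la|\ge R}|g\widehat\psi|\,d\la\bigg)^2
\le V\int_{|\la|\ge R}\frac{|\widehat\psi|^2}{f}\,d\la
\le V\,\frac{N^\gamma A}{c_1\,\ep^2}.
\]
By the definition of $\ep$, this is
\[
V\ge\frac{(2\pi)^{2N}c_1}{N^\gamma A}\cdot\frac{r^2}{(m+1)^{2+2H}} .
\]
Since $m+1\le2(1+RD)$ and $Nr^2\ge\min_k\sum_j|u_j-t^k_j|^{2H_j}$, we
have proved (\ref{Eq:lower}), and with it Part (i).

Finally, for sites in $[-T,T]^N$ we have $D\le1+2T\sqrt N$. Moreover
$x^2\le\max\{1,4T^2\}\,\sigma_j(x)$ for $0\le x\le2T$. Hence Part (ii)
follows from Part (i). \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{Be} Benedicks, M. (1985). On Fourier transforms of functions
supported on sets of finite Lebesgue measure. \emph{J. Math. Anal.
Appl.} {\bf 106}, 180--183.

\bibitem{CLX} Chen, L., Lee, C. Y. and Xia, P. (2026). Strong local
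nondeterminism for stochastic time-fractional slow and fast diffusion
equations. arXiv:2602.05317.

\bibitem{HSWX} Herrell, R., Song, R., Wu, D. and Xiao, Y. (2020). Sharp
space-time regularity of the solution to stochastic heat equation driven
by fractional-colored noise. \emph{Stoch. Anal. Appl.} {\bf 38},
747--768. arXiv:1810.00066.

\bibitem{Ja} Jaming, P. (2007). Nazarov's uncertainty principles in
higher dimension. \emph{J. Approx. Theory} {\bf 149}, 30--41.
arXiv:math/0612367.

\bibitem{Ka} Kahane, J.-P. (1985). \emph{Some Random Series of
Functions}, 2nd edition. Cambridge University Press.

\bibitem{LX} Luan, N. and Xiao, Y. (2012). Spectral conditions for
strong local nondeterminism and exact Hausdorff measure of ranges of
Gaussian random fields. \emph{J. Fourier Anal. Appl.} {\bf 18},
118--145. arXiv:1109.2157.

\bibitem{Na} Nazarov, F. L. (1993). Local estimates for exponential
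polynomials and their applications to inequalities of the uncertainty
principle type. \emph{Algebra i Analiz} {\bf 5}, no.~4, 3--66.

\bibitem{P75} Pitt, L. D. (1975). Stationary Gaussian Markov fields on
$\R^d$ with a deterministic component. \emph{J. Multivariate Anal.}
{\bf 5}, 300--311.

\bibitem{P78} Pitt, L. D. (1978). Local times for Gaussian vector
fields. \emph{Indiana Univ. Math. J.} {\bf 27}, 309--330.

\bibitem{Tu} Tur\'an, P. (1984). \emph{On a New Method of Analysis and
Its Applications}. Wiley, New York.

\bibitem{X07} Xiao, Y. (2007). Strong local nondeterminism and sample
path properties of Gaussian random fields. In \emph{Asymptotic Theory in
Probability and Statistics with Applications}, 136--176. Higher
Education Press, Beijing.

\bibitem{X09} Xiao, Y. (2009). Sample path properties of anisotropic
Gaussian random fields. In \emph{A Minicourse on Stochastic Partial
Differential Equations}, Lecture Notes in Math. {\bf 1962}, 145--212.
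Springer.

\bibitem{XX} Xue, Y. and Xiao, Y. (2009). Fractal and smoothness
properties of space-time Gaussian models. arXiv:0912.0285. Journal
version: \emph{Front. Math. China} {\bf 6} (2011), 1217--1248.

\bibitem{Ya} Yaglom, A. M. (1957). Some classes of random fields in
$n$-dimensional space, related to stationary random processes.
\emph{Theory Probab. Appl.} {\bf 2}, 273--320.

\end{thebibliography}
\end{small}

\end{document}
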